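\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{\bfseries A short proof of Bazhov's theorem on zero-cycles of
Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
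Bazhov showed that a general Calabi--Yau hypersurface $X$ in a projective
homogeneous variety carries a canonical zero-cycle $c_X$. We give a short proof,
valid for every smooth $X$. One intersection number on a ruled surface shows that
every curve in $X$ contains a point at which a line has maximal contact with $X$,
and the theorem follows from this.
\end{abstract}

\section{Introduction}

We work over $\mathbb C$, and Chow groups have integer coefficients. If a smooth
projective variety $X$ of dimension $n\geq2$ has a non-zero holomorphic $n$-form,
then $\CH_0(X)$ is infinite dimensional \cite{Mu,R1}. Nevertheless, the
zero-cycles that arise from natural constructions may all lie in one cyclic
subgroup. The first instance of this was found by Beauville and Voisin.

\begin{theorem}[\cite{BV}]
On a projective K3 surface $X$, the points of rational curves define a single class
$c_X\in\CH_0(X)$. Every product of two divisors is a multiple of $c_X$, and
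$c_2(X)=24c_X$.
\end{theorem}

Beauville \cite{Be} conjectured an extension to hyper-K\"ahler manifolds. For
Calabi--Yau varieties, Voisin \cite{V} and Fu \cite{Fu} studied products of cycles
on hypersurfaces and complete intersections in projective space. Bazhov \cite{Ba}
treated hypersurfaces in homogeneous varieties, where the Picard rank is
arbitrary. We reprove his theorem, with ``general'' replaced by ``smooth''. As in
\cite{Ba}, a projective homogeneous variety means a quotient $G/P$ of a connected
semisimple group by a parabolic subgroup. Elliptic curves, for which (1) below
fails, are excluded.

\begin{theorem}\label{main}
Let $Y$ be a projective homogeneous variety of dimension $n+1\geq3$, and let
$X\in|-K_Y|$ be smooth.
\begin{enumerate}
\item[(1)] $X$ contains a constant cycle divisor (Definition \ref{ccs}). The points
of all positive-dimensional constant cycle subvarieties of $X$ have one and the
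same class $c_X\in\CH_0(X)$.
\item[(2)] $D_1\cdots D_n\in\Z c_X$ for all $D_1,\dots,D_n\in\Pic(X)$.
\item[(3)] $c_n(X)\in\Z c_X$.
\end{enumerate}
\end{theorem}

Two things are taken from \cite{Ba}: the constant cycle locus $H_\ell\subset X$ of
points where a deformation of a line $\ell\subset Y$ has maximal contact with $X$,
and the reduction of (2) and (3) to one-cycles on $Y$. The difficulty is to show
that $H_\ell$ is large enough, and that different lines give the same point class.
Bazhov computes the virtual degree of $H_\ell$ in Picard rank one, using
Grothendieck--Riemann--Roch. He passes to higher rank through extremal
contractions and a theorem on restricting sections to Schubert varieties. He then
compares the loci by an ampleness argument, with a separate case for
$\P^1$-fibrations.

We replace all these steps by one statement: \emph{$H_\ell$ meets every curve in
$X$.} It is proved by raising the order of contact one unit at a time (Lemma
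\ref{raise}). The idea of raising contact by degeneration is not new. It is the
principle of the logarithmic bend-and-break of Keel and McKernan
\cite[Corollary~5.4]{KM} (see also \cite[\S2.1]{L}), which goes back to Mori's
rigidity of rational curves through two points \cite{Mo}. In those logarithmic
arguments the curves pass through a fixed point off the divisor. Here it is the
point of contact that is constrained, to a given curve inside the divisor. Lines
of maximal contact were already used to study zero-cycles by Roitman \cite{R1}.

Section \ref{hom} lists the standard results that we use, none of which comes from
\cite{Ba}. Section \ref{ccd} shows that $H_\ell$ meets every curve, and Section
\ref{pf} deduces the theorem.

\section{Homogeneous varieties and their hypersurfaces}\label{hom}

Let $Y=G/P$ and $X$ be as in Theorem \ref{main}, and let $i:X\to Y$ be the
inclusion. The divisor $-K_Y$ is very ample. In particular $X$ is ample, and the
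theorem applies to a general member of $|-K_Y|$. By a curve we mean an irreducible
closed subvariety of dimension one.

We embed $Y$ in a projective space by the tensor product of the fundamental line
bundles. This bundle has degree one on each Schubert curve, so the Schubert curves
become lines. The Bruhat decomposition of $Y$ into affine cells then gives the
following (see \cite{Br,BK} and \cite[Examples 1.9.1 and 19.1.11]{F}).

\begin{itemize}
\item[(A)] $\CH_1(Y)$ is generated by lines, the cycle map
$\CH_1(Y)\to H_2(Y,\Z)$ is injective, and $b_1(Y)=0$.
\end{itemize}

The Lefschetz hyperplane theorem \cite[\S3.1]{Laz} shows that $X$ is connected with
$b_1(X)=0$. We need two further facts about $X$.

\begin{itemize}
\item[(B)] $\CH_0(X)$ is torsion free. Indeed, by Roitman's theorem \cite{R2} the
Albanese map of a smooth projective variety is injective on torsion zero-cycles.
\item[(C)] If $n\geq3$, then $i^*:\Pic(Y)\to\Pic(X)$ is an isomorphism
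\cite[Example~3.1.25]{Laz}. If $n=2$, then $X$ is a K3 surface, so every ample
divisor on it is linearly equivalent to a sum of possibly singular rational curves
(Bogomolov--Mumford, see \cite[Appendix]{MM}).
\end{itemize}

\section{Constant cycle divisors}\label{ccd}

\begin{definition}[Huybrechts \cite{H}]\label{ccs}
A closed subvariety $Z\subset X$ of positive dimension is a \emph{constant cycle
subvariety} if all its points have the same class in $\CH_0(X)$. It is a
\emph{constant cycle divisor} if, in addition, $\dim Z=n-1$.
\end{definition}

\begin{construction}\label{constr}
Fix a line $\ell\subset Y$ and put $d=X\cdot\ell=-K_Y\cdot\ell>0$. Let $M$ be an
irreducible component through $\ell$ of the projective scheme of lines in $Y$, with
its reduced structure. Consider the $\P^1$-bundle of pointed lines
$U=\{(m,x)\in M\times Y: x\in m\}$ and its projections:
\[
\xymatrix{U\ar[d]\ar[r]^{q}&Y\\ M&}
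\]
The normal bundle $N$ of $\ell$ in $Y$ has rank $n$ and degree $d-2$. The usual
estimate for the Hilbert scheme \cite[\S I.2]{K} gives
$\dim M\geq h^0(N)-h^1(N)=n+d-2$, so $\dim U\geq n+d-1$. The connected group $G$
preserves $M$, hence $q$ is surjective and its fibres are all isomorphic. Their
dimension is at least $d-2$, and therefore
\begin{equation}\label{dim}
\dim q^{-1}(C)\geq d-1\quad\text{for every curve }C\subset Y.
\end{equation}

Let $V_k\subset U$ be the closed set of pairs $(m,x)$ such that the equation of
$X$, restricted to $m$, vanishes to order at least $k$ at $x$. Pairs with
$m\subset X$ belong to every $V_k$. Thus
\[
q^{-1}(X)=V_1\supset V_2\supset\dots\supset V_d .
\]
We define the closed subset $H_\ell=q(V_d)\subset X$.
\end{construction}

\begin{lemma}\label{const}
Every $x\in H_\ell$ satisfies $d[x]=i^*[\ell]$ in $\CH_0(X)$. In particular, all
points of $H_\ell$ have the same class.
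\end{lemma}

\begin{proof}
Choose $m$ with $(m,x)\in V_d$. Since $M$ is connected, $m$ is homologous to
$\ell$, so $[m]=[\ell]$ in $\CH_1(Y)$ by (A). If $m\not\subset X$, the divisor
$X|_m$ has degree $d$ and contains $dx$, so it equals $dx$. If $m\subset X$, then
$i^*[m]$ is represented by any divisor of the degree $d$ bundle $\O_Y(X)|_m$ on
$m\cong\P^1$, for instance by $dx$. The second assertion follows from (B).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{raise}
If $1\leq k<d$, then every curve in $V_k$ meets $V_{k+1}$.
\end{lemma}

\begin{proof}
Suppose that some curve in $V_k$ misses $V_{k+1}$, and write its normalization as
$B\to V_k$, $b\mapsto(m_b,x_b)$. The lines $m_b$ form a ruled surface
$S=B\times_MU$ over $B$, the points $x_b$ form a section $\Sigma\subset S$, and $q$
induces a map $g:S\to Y$. For every $b$, the line $m_b$ has contact of order
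exactly $k$ with $X$ at $x_b$. Hence $D=g^*X$ is an effective divisor containing no
fibre, and
\[
D=k\Sigma+R,\qquad R\geq0,\qquad R\cap\Sigma=\varnothing .
\]
Indeed, the order of contact on a general fibre gives the coefficient $k$ of
$\Sigma$, and a point of $R\cap\Sigma$ would raise the order on the fibre through
it.

The divisor $R$ has degree $e=d-k>0$ on the fibres. So $R-e\Sigma$ is linearly
equivalent to a pull-back from $B$, and its square is zero. As $R\cdot\Sigma=0$,
we obtain
\[
D\cdot(kR+e^2\Sigma)=k(R^2+e^2\Sigma^2)=k(R-e\Sigma)^2=0 .
\]
Since $X$ is ample and $k,e>0$, the map $g$ contracts $\Sigma$ and every component
of $R$.

Pick a component $R_0$ of $R$. It is not a fibre, so it meets all fibres. Thus the
points $x=g(\Sigma)$ and $y=g(R_0)$ lie on every line $m_b$. They are distinct,
because $R_0\cap\Sigma=\varnothing$ and $g$ is injective on each fibre. Therefore
$m_b$ is the line through $x$ and $y$, and $x_b=x$, for all $b$. This is absurd,
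since $B\to V_k$ is not constant.
\end{proof}

\begin{proposition}\label{meets}
$H_\ell$ meets every curve in $X$, and $\dim H_\ell\geq n-1$.
\end{proposition}

\begin{proof}
We use the following observation, with the convention $\dim\varnothing=-1$.
\begin{itemize}
\item[($*$)] \emph{If $W$ is a projective algebraic set of dimension $w\geq1$ and
a closed subset $A\subset W$ meets every curve in $W$, then $\dim A\geq w-1$.}
\end{itemize}
Otherwise, $w-1$ general hyperplanes would cut out on $W$ a one-dimensional set
disjoint from $A$.

Let $C\subset X$ be a curve and put $W_k=V_k\cap q^{-1}(C)$. Then $W_1=q^{-1}(C)$
has dimension at least $d-1$ by \eqref{dim}. If $k<d$ and $\dim W_k\geq d-k$, then
Lemma \ref{raise} and ($*$) give $\dim W_{k+1}\geq d-k-1$. By induction $W_d$ is
non-empty, that is, $C$ meets $H_\ell$. The dimension bound is now ($*$) applied to
$H_\ell\subset X$.
\end{proof}

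\begin{example}
If $X\subset\P^3$ is a general quartic, then $H_\ell$ is the curve of hyperflexes
considered in \cite{H}. If $\ell$ is a fibre of a $\P^1$-fibration $Y\to Y'$, then
$d=2$ and $H_\ell$ is the ramification locus of $X\to Y'$. It contains the fibres
that lie in $X$, so these need no separate treatment.
\end{example}

\section{The proof of Theorem \ref{main}}\label{pf}

Fix a line $\ell_0\subset Y$. By Lemma \ref{const} and Proposition \ref{meets}, the
set $H_{\ell_0}$ has dimension at least $n-1\geq1$, and its points have a common
class. We call this class $c_X$.

\begin{proposition}\label{restrict}
For every $\gamma\in\CH_1(Y)$ one has $i^*\gamma=(-K_Y\cdot\gamma)\,c_X$.
\end{proposition}

\begin{proof}
By (A), we may assume that $\gamma$ is the class of a line $\ell$. By Proposition
\ref{meets}, $H_{\ell_0}$ contains a curve, and this curve meets $H_\ell$ in some
point $x$. Lemma \ref{const} gives
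$i^*[\ell]=(-K_Y\cdot\ell)[x]=(-K_Y\cdot\ell)\,c_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Any subvariety of dimension $n-1$ in $H_{\ell_0}$ is a constant cycle divisor.
Any constant cycle subvariety $Z$ contains a curve, so it meets $H_{\ell_0}$ by
Proposition \ref{meets}. Hence the points of $Z$ have class $c_X$.

(2) If $n\geq3$, use (C) to write $D_j=i^*L_j$ with $L_j\in\Pic(Y)$. Then
$D_1\cdots D_n=i^*(L_1\cdots L_n)$ lies in $\Z c_X$ by Proposition \ref{restrict}.
If $n=2$, write $D_1$ as a difference of ample divisors. By (C), $D_1\cdot D_2$ is
represented by a zero-cycle supported on rational curves. These are constant cycle
subvarieties, so (1) applies.

(3) The normal bundle sequence gives $c(T_X)=i^*\bigl(c(T_Y)(1-K_Y)^{-1}\bigr)$.
Thus $c_n(X)$ is the restriction of the one-cycle
$\sum_{j=0}^nK_Y^j\,c_{n-j}(Y)$, and Proposition \ref{restrict} applies again.
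\end{proof}

\begin{remark}
Comparing degrees gives $c_n(X)=\chi_{\mathrm{top}}(X)\,c_X$. By (1), a point of
any rational curve in $X$ represents $c_X$.
\end{remark}

\begin{remark}
Homogeneity served only to provide the ampleness of $-K_Y$, property (A) and the
surjectivity of $q$. Indeed, once $q$ is surjective, all its fibres have dimension
at least $d-2$, which gives \eqref{dim}. So the same proof applies to any smooth
Fano variety $Y\subset\P^N$ of dimension at least three such that $\CH_1(Y)$
injects into $H_2(Y,\Z)$ and is generated by lines whose deformations cover $Y$.
This is a case of the extension suggested at the end of \cite{Ba}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} I.~Bazhov, \emph{On the Chow group of zero-cycles of Calabi--Yau
hypersurfaces}, arXiv:1510.05516.

\bibitem{Be} A.~Beauville, \emph{On the splitting of the Bloch--Beilinson
filtration}, in Algebraic cycles and motives, vol.~2, London Math. Soc. Lecture
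Note Ser. 344 (2007), 38--53.

\bibitem{BV} A.~Beauville, C.~Voisin, \emph{On the Chow ring of a K3 surface},
J. Algebraic Geom. 13 (2004), 417--426.

\bibitem{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics
in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Birkh\"auser, 2005.

\bibitem{Fu} L.~Fu, \emph{Decomposition of small diagonals and Chow rings of
hypersurfaces and Calabi--Yau complete intersections}, Adv. Math. 244 (2013),
894--924.

\bibitem{F} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{H} D.~Huybrechts, \emph{Curves and cycles on K3 surfaces}, Algebr. Geom. 1
(2014), 69--106.

\bibitem{KM} S.~Keel, J.~McKernan, \emph{Rational curves on quasi-projective
surfaces}, Mem. Amer. Math. Soc. 140 (1999), no.~669.

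\bibitem{K} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer,
1996.

\bibitem{L} A.~Langer, \emph{Projective contact log varieties}, arXiv:2404.01178.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem{Mo} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann.
of Math. 110 (1979), 593--606.

\bibitem{MM} S.~Mori, S.~Mukai, \emph{The uniruledness of the moduli space of
curves of genus 11}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in
Math. 1016 (1983), 334--353.

\bibitem{Mu} D.~Mumford, \emph{Rational equivalence of 0-cycles on surfaces},
J. Math. Kyoto Univ. 9 (1968), 195--204.

\bibitem{R1} A.~A.~Roitman, \emph{Rational equivalence of zero-cycles}, Math.
USSR-Sb. 18 (1972), 571--588.

\bibitem{R2} A.~A.~Roitman, \emph{The torsion of the group of 0-cycles modulo
rational equivalence}, Ann. of Math. 111 (1980), 553--569.

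\bibitem{V} C.~Voisin, \emph{Chow rings and decomposition theorems for families of
K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012), 433--473.

\end{thebibliography}

\end{document}
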